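\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Metric elastic Banach spaces are Lipschitz universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $X$ is metric elastic if the metric spaces that bi-Lipschitz embed into $X$ do so with uniformly bounded distortion. We prove that every nonzero metric elastic Banach space contains a bi-Lipschitz copy of every separable metric space. This is the metric counterpart of theorems of Johnson and Odell and of Alspach and Sari. It was known for separable Banach lattices, and we assume neither a lattice structure nor separability. The result follows from a uniform boundedness principle for the distortions of the closed discrete subsets of a Banach space. Using a separable dual space, we show that uniformly discrete sets do not suffice for this principle.
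\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:1}

A universal space usually comes with a uniform bound on the quality of its embeddings. For instance, a Banach space which embeds isomorphically into $C[0,1]$ is separable, and so it embeds isometrically. It is natural to ask whether universality is the only possible reason for such an automatic improvement. A Banach space $X$ is called \emph{elastic} if there is a constant $K$ such that every Banach space which embeds isomorphically into $X$ does so with constant at most $K$. Johnson and Odell \cite{JO} introduced this notion in their solution of Sch\"affer's problem on the diameter of the isomorphism class of a separable Banach space. They proved that a separable infinite dimensional elastic space contains $c_0$, and conjectured that it contains $C[0,1]$. The conjecture was confirmed by Alspach and Sari \cite{AS}.

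In this article we settle the corresponding question in the Lipschitz category. Denote by $c_X(M)$ the distortion of a metric space $M$ into $X$ (the definitions concerning embeddings are collected in subsection \ref{SS:2.2}). Following Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS}, we say that $X$ is \emph{metric $K$-elastic} if every metric space $M$ with $c_X(M)<\infty$ satisfies $c_X(M)\le K$, and \emph{metric elastic} if this holds for some $K$. By Aharoni's theorem \cite{Ah}, every separable Banach space that contains a bi-Lipschitz copy of $c_0$ is metric elastic.

To our knowledge, the converse has only been obtained under additional assumptions on $X$. It is proved in \cite[Theorem 5.12]{BLMS}, by means of Kalton's interlacing graphs \cite{Ka}, that a separable infinite dimensional Banach lattice is metric elastic if and only if it contains $c_0$ linearly. For separable spaces with the Radon--Nikod\'ym property, differentiation reduces the question to the theorem of Johnson and Odell. Two recent examples show that neither argument can cover the general case. Sari \cite{Sa} constructed a separable dual space that contains $c_0$ coarse Lipschitzly. This space contains the interlacing graphs with bounded distortion, but it contains no bi-Lipschitz copy of $c_0$. On the other hand, the separable space constructed in \cite{OAI} contains $c_0$ bi-Lipschitzly, hence is metric elastic, but it contains no linear copy of $c_0$.

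Our main result holds for all Banach spaces.

\begin{thmAlfa}\label{thmA}
Let $X\neq\{0\}$ be a metric $K$-elastic Banach space. Then $c_X(M)\le K$ for every separable metric space $M$. In particular, a nonzero separable Banach space is metric elastic if and only if it contains a bi-Lipschitz copy of $c_0$.
\end{thmAlfa}

The constant cannot be improved: for separable $X$, the optimal elasticity constant is exactly $c_X(C[0,1])$. In contrast with the linear theorems quoted above, the first assertion of Theorem \ref{thmA} requires no separability.

Theorem \ref{thmA} is deduced in Section \ref{S:4} from the following uniform boundedness principle. Here elasticity is only tested on the closed discrete subsets of one Banach space $W$, and $\dens$ denotes the density character.

\begin{thmAlfa}\label{thmB}
Let $X$ and $W$ be Banach spaces, with $X$ infinite dimensional, and let $K\ge1$. Assume that every bounded closed discrete subset $M$ of $W$ with $c_X(M)<\infty$ satisfies $c_X(M)\le K$. Let $E$ be a separable closed subspace of $W$ of infinite codimension such that $\dens(W/E)\ge\dens(X)$. Then
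\[
c_X(B_E)\le K\qquad\text{and}\qquad c_X(E)\le 81K^3 .
\]
\end{thmAlfa}

For separable $X$ the condition on densities is automatic. Theorem \ref{thmB} is already of interest for $W=\ell_2$. Every locally finite subset of $\ell_2$ embeds almost isometrically into every infinite dimensional Banach space \cite{COO}. Closed discrete subsets behave very differently: unless the separable infinite dimensional space $X$ contains a bi-Lipschitz copy of $\ell_2$, their distortions into $X$ take arbitrarily large finite values.

Let us describe the proof and its sources. We use the scheme of Johnson and Odell \cite{JO}: at each step of a transfinite induction one obtains an embedding with an uncontrolled constant, and elasticity then resets the constant. The induction concludes with a tree of partial embeddings, in the spirit of Bourgain \cite{Bo}. Criteria for Lipschitz universality of this type are known. The Schreier metric spaces are used for this purpose in \cite[Theorem A]{BLMS}, and consequences of universality for countable complete metric spaces are studied in \cite{BLP}. Closest to our construction are the metric spaces built on trees in \cite{Sm, DST}, which are discrete when the tree is well-founded and contain a prescribed metric space when it is not.

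These criteria assume that the test spaces embed. Our task is to produce the embeddings from elasticity alone. In the linear setting this is done by adding up vectors taken from far out subspaces, and a nonlinear embedding provides no such subspaces. In Section \ref{S:3} we choose the test spaces so that nothing needs to be added up. Each of them is a bounded union of simpler test spaces lying at a fixed positive distance from one another, and such a union embeds as soon as its parts embed with a common constant. We then apply the construction to the tree of partial embeddings itself. This replaces the usual boundedness theorem for ordinal ranks, and works in every density. Finally, an inversion takes us from balls to whole spaces.

The argument also applies to uniform embeddings (Corollary \ref{C:uniform}). In Section \ref{S:5} we discuss what happens when elasticity is tested only on uniformly discrete spaces, or only on Banach spaces.

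\section{Preliminaries}\label{S:2}

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\N=\{1,2,\ldots\}$.

\subsection{Trees}\label{SS:2.1}
Let $\Gamma$ be a set. For a finite sequence $s=(s_1,\ldots,s_r)$ in $\Gamma$ we put $|s|=r$, and $s|m=(s_1,\ldots,s_m)$ for $0\le m\le r$. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $j\cat s=(j,s_1,\ldots,s_r)$ for $j\in\Gamma$.

A \emph{tree on $\Gamma$} is a set $S$ of finite sequences in $\Gamma$ which contains $\emptyset$ and is closed under taking initial segments. An \emph{infinite branch} of $S$ is an infinite sequence all of whose finite initial segments belong to $S$. The tree is \emph{well-founded} if it has no infinite branch. We put
\[
J(S)=\{j\in\Gamma:(j)\in S\}\qquad\text{and}\qquad S_j=\{s: j\cat s\in S\}\ \text{ for } j\in J(S).
\]
Each $S_j$ is a tree, and it is well-founded if $S$ is.

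We will use \emph{induction on well-founded trees}: if a property holds for a well-founded tree $S$ whenever it holds for all the trees $S_j$, $j\in J(S)$, then it holds for every well-founded tree. Indeed, if it failed for $S$, it would fail for some $S_{j_1}$, then for some $(S_{j_1})_{j_2}$, and so on, and $(j_1,j_2,\ldots)$ would be an infinite branch of $S$.

\subsection{Embeddings}\label{SS:2.2}
Let $(M,d)$ be a metric space and $X$ a Banach space. A \emph{pair of moduli} is a pair of non-decreasing functions $\rho,\omega:(0,\infty)\to(0,\infty)$ such that $\lim_{t\to0}\omega(t)=0$. A map $f:M\to X$ is a \emph{$(\rho,\omega)$-embedding} if
\[
\rho\big(d(x,y)\big)\le\|f(x)-f(y)\|\le\omega\big(d(x,y)\big)\quad\text{for all distinct } x,y\in M .
\]
Such a map is a \emph{uniform embedding}: it is injective, and both $f$ and $f^{-1}$ are uniformly continuous.

When $\rho(t)=t$ and $\omega(t)=Lt$, with $L\ge1$, we say that the moduli are \emph{linear} and that $f$ is an \emph{$L$-embedding}. The \emph{distortion} $c_X(M)$ is the infimum of those $L$ for which $M$ admits an $L$-embedding into $X$, with $\inf\emptyset=\infty$. By rescaling, $c_X(M)<\infty$ if and only if $M$ bi-Lipschitz embeds into $X$.

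We will use the following classical results.
\begin{enumerate}
\item[(a)] Every separable metric space embeds isometrically into $C[0,1]$ (Fr\'echet, Banach and Mazur).
\item[(b)] Every separable metric space $M$ satisfies $c_{c_0}(M)\le2$ (Aharoni \cite{Ah}; the constant is due to Kalton and Lancien \cite{KL}).
\item[(c)] If a separable Banach space bi-Lipschitz embeds into a Banach space $X$ with the Radon--Nikod\'ym property, then it embeds linearly into $X$ \cite[Chapter 7]{BL}.
\end{enumerate}

\subsection{Separated families and inversion}\label{SS:2.3}
We record two well known facts, with their proofs.

\begin{lem}\label{L:Riesz}
Let $Z$ be an infinite dimensional Banach space and let $\kappa\le\dens(Z)$ be an infinite cardinal. Then there is a family $(z_j)_{j<\kappa}$ in $S_Z$ such that $\|z_i-z_j\|\ge\frac12$ whenever $i\neq j$.
\end{lem}

\begin{proof}
Let $j<\kappa$ and assume that $z_i$ has been chosen for all $i<j$. The closed linear span of these vectors is finite dimensional if $j$ is finite, and has density less than $\kappa$ otherwise. It is therefore a proper subspace of $Z$. By Riesz's lemma there is $z_j\in S_Z$ at distance at least $\frac12$ from it.
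\end{proof}

\begin{lem}\label{L:inversion}
Let $F$ and $X$ be Banach spaces. If $B_F$ admits an $L$-embedding into $X$, then the set $\{x\in F:\|x\|\ge1\}$ has distortion at most $81L^3$ into $X$.
\end{lem}

\begin{proof}
In any normed space, let $\iota(x)=x/\|x\|^2$ for $x\ne0$. This map is an involution and $\|\iota(x)\|=1/\|x\|$. We claim that for all $x,y\ne0$,
\begin{equation}\label{E:inv}
\frac13\,\frac{\|x-y\|}{\|x\|\,\|y\|}\le\|\iota(x)-\iota(y)\|\le3\,\frac{\|x-y\|}{\|x\|\,\|y\|}.
\end{equation}
We may assume that $\|x\|\le\|y\|$. Then
\begin{align*}
\|\iota(x)-\iota(y)\|&=\Big\|\frac{x-y}{\|y\|^2}+\Big(\frac1{\|x\|^2}-\frac1{\|y\|^2}\Big)x\Big\|\\
&\le\frac{\|x-y\|}{\|y\|^2}+\frac{\|x-y\|\,(\|x\|+\|y\|)}{\|x\|\,\|y\|^2}\le3\,\frac{\|x-y\|}{\|x\|\,\|y\|}.
\end{align*}
The left inequality in \eqref{E:inv} is the right one applied to $\iota(x)$ and $\iota(y)$.

Let now $g:B_F\to X$ be an $L$-embedding. We may assume that $g(0)=0$, so that $\|u\|\le\|g(u)\|\le L\|u\|$ for $u\in B_F$. For $\|x\|\ge1$ put $G(x)=\iota(g(\iota(x)))$. Let $\|x\|,\|y\|\ge1$, and write $u=\iota(x)$, $v=\iota(y)$ and $q=\|u-v\|/(\|u\|\,\|v\|)$. Applying \eqref{E:inv} to $u,v$ in $F$ and to $g(u),g(v)$ in $X$, we get
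\[
\frac q3\le\|x-y\|\le3q\qquad\text{and}\qquad \frac q{3L^2}\le\|G(x)-G(y)\|\le3Lq .
\]
Hence $(9L^2)^{-1}\|x-y\|\le\|G(x)-G(y)\|\le9L\|x-y\|$.
\end{proof}

\section{Discrete metric spaces built on trees}\label{S:3}

Throughout this section we fix the following data:
\begin{itemize}
\item an infinite dimensional Banach space $X$, and $\kappa=\dens(X)$;
\item a Banach space $W$ and a separable closed subspace $E\ne\{0\}$ of $W$ of infinite codimension, with $\dens(W/E)\ge\kappa$;
\item a pair of moduli $(\rho,\omega)$.
\end{itemize}

We apply Lemma \ref{L:Riesz} to $W/E$ and lift the resulting vectors to $W$. This gives a family $(z_j)_{j<\kappa}$ in $W$ such that
\begin{equation}\label{E:z}
\|z_j\|\le2,\qquad\dist(z_j,E)=1,\qquad\dist(z_i-z_j,E)\ge\tfrac12\quad(i\ne j).
\end{equation}
We choose positive numbers $(h_m)_{m\in\N}$ such that
\begin{equation}\label{E:h}
h_1\le1,\qquad h_{m+1}\le\frac{h_m}{20},\qquad\omega(2h_m)\le2^{-m}\quad(m\in\N).
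\end{equation}
Finally, we let $(a_i)_{i\in\N}$ be a dense sequence of distinct points of $\frac14B_E$, and put $A_m=\{a_1,\ldots,a_m\}$.

\begin{defin}\label{D:M}
For $n\in\N$ and a finite sequence $s$ in $\kappa$, let
\[
w^n_s=\sum_{k=1}^{|s|}h_{n+k}\,z_{s_k},
\]
with $w^n_\emptyset=0$. For a tree $S$ on $\kappa$ and $n\in\N$, we define the subset
\[
M(S,n)=\big\{a+w^n_s:\ s\in S,\ a\in A_{n+|s|}\big\}
\]
of $W$.
\end{defin}

Thus every node of $S$ carries a translate of one of the finite sets $A_m$. Along a branch these sets grow, while the successive displacements become very small. By \eqref{E:z} and \eqref{E:h},
\begin{equation}\label{E:w}
\|w^n_s\|\le2\sum_{m>n}h_m\le\frac{2h_n}{19}\le\frac{h_n}9 .
\end{equation}
In particular, the diameter of $M(S,n)$ is at most $\frac12+\frac29<1$.

The next lemma describes the recursive structure of these spaces.

\begin{lem}\label{L:pieces}
Let $S$ be a tree on $\kappa$ and $n\in\N$. Then $M(S,n)$ is the union of the singletons $\{a\}$, $a\in A_n$, and of the sets
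\[
M_j=h_{n+1}z_j+M(S_j,n+1),\qquad j\in J(S).
\]
There is $\eta>0$ such that any two of these sets are at distance at least $\eta$. If $S$ is well-founded, then $M(S,n)$ is a closed discrete subset of $W$.
\end{lem}

\begin{proof}
The root of $S$ contributes the set $A_n$. For $s=j\cat t$ we have $w^n_s=h_{n+1}z_j+w^{n+1}_t$ and $n+|s|=(n+1)+|t|$. This gives the decomposition.

By \eqref{E:w}, every point of $M_j$ lies within $h_{n+1}/9$ of the affine subspace $h_{n+1}z_j+E$. It follows from \eqref{E:z} that, for $i\ne j$,
\[
\dist(M_i,M_j)\ge\Big(\frac12-\frac29\Big)h_{n+1}\ge\frac{h_{n+1}}4,
\qquad
\dist(A_n,M_j)\ge\frac89h_{n+1}.
\]
As $A_n$ is finite, the existence of $\eta$ follows.

A union of closed discrete sets which are at mutual distance at least $\eta$ is closed and discrete. The last assertion therefore follows, for all $n$ simultaneously, by induction on well-founded trees.
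\end{proof}

We now show that embeddings of the parts yield an embedding of the whole. There is no control on the resulting constants, and none will be needed.

\begin{lem}\label{L:glue}
Let $S$ be a tree on $\kappa$ and $n\in\N$. Assume that $M(S_j,n+1)$ admits a $(\rho,\omega)$-embedding into $X$ for every $j\in J(S)$. Then $M(S,n)$ uniformly embeds into $X$. If the moduli are linear, then $M(S,n)$ bi-Lipschitz embeds into $X$.
\end{lem}

\begin{proof}
Let $(P_i)_{i\in I}$ be the partition of $M(S,n)$ given by Lemma \ref{L:pieces}, and let $\eta$ be as in that lemma. Each $P_i$ is either a singleton or a translate of some $M(S_j,n+1)$. So it admits a $(\rho,\omega)$-embedding $f_i$ into $X$. Put $R=\omega(1)$. Since $P_i$ has diameter less than $1$, we may assume after a translation that $f_i(P_i)\subset RB_X$.

The cardinality of $I$ is at most $\kappa$. By Lemma \ref{L:Riesz} there is a family $(x_i)_{i\in I}$ in $S_X$ with mutual distances at least $\frac12$. Define
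\[
f(p)=f_i(p)+6Rx_i\qquad\text{for } p\in P_i .
\]
If $p\ne q$ belong to the same part, then
\[
\rho(\|p-q\|)\le\|f(p)-f(q)\|\le\omega(\|p-q\|).
\]
If they belong to different parts, then $\eta\le\|p-q\|\le1$ and
\[
R=3R-2R\le\|f(p)-f(q)\|\le12R+2R=14R,
\]
so that
\[
R\|p-q\|\le\|f(p)-f(q)\|\le\frac{14R}\eta\|p-q\|.
\]
Both assertions follow from these estimates.
\end{proof}

The following proposition shows that the spaces $M(S,1)$, for well-founded $S$, detect the embeddability of a ball of $E$ without any loss in the moduli.

\begin{prop}\label{P:detect}
Assume that $M(S,1)$ admits a $(\rho,\omega)$-embedding into $X$ for every well-founded tree $S$ on $\kappa$. Then the set $\{a_i:i\in\N\}$ admits a $(\rho,\omega)$-embedding into $X$. Consequently $B_E$ uniformly embeds into $X$. If $\rho(t)=t$ and $\omega(t)=Lt$, then $B_E$ admits an $L$-embedding into $X$.
\end{prop}

\begin{proof}
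Let $D$ be a dense subset of $X$ of cardinality $\kappa$. Let $\cT$ consist of $\emptyset$ and of all finite sequences $(g_1,\ldots,g_r)$ of maps $g_m:A_m\to D$ which satisfy the two conditions below.
\begin{enumerate}
\item[(i)] For $1\le m\le r$ and distinct $a,b\in A_m$,
\[
\rho(\|a-b\|)-2^{1-m}\le\|g_m(a)-g_m(b)\|\le\omega(\|a-b\|)+2^{1-m}.
\]
\item[(ii)] For $1\le m<r$ and $a\in A_m$,
\[
\|g_{m+1}(a)-g_m(a)\|\le2^{1-m}.
\]
\end{enumerate}
Then $\cT$ is a tree on the set $\bigcup_{m\in\N}D^{A_m}$. This set has cardinality $\kappa$, and we identify it with $\kappa$.

We claim that $\cT$ has an infinite branch. Assume, on the contrary, that $\cT$ is well-founded. Then our hypothesis applies to $S=\cT$ and provides a $(\rho,\omega)$-embedding $f:M(\cT,1)\to X$. For every $s\in\cT$ we choose a map $G_s:A_{|s|+1}\to D$ such that
\begin{equation}\label{E:G}
\big\|G_s(a)-f(a+w^1_s)\big\|\le2^{-|s|-1}\qquad\text{for all } a\in A_{|s|+1}.
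\end{equation}
For $s\in\cT$ with $|s|=r$ we put
\[
\Phi(s)=(G_{s|0},G_{s|1},\ldots,G_{s|r}).
\]

Let us check that $\Phi(s)\in\cT$. Its $m$-th term is $g_m=G_{s|(m-1)}$, which is defined on $A_m$. By \eqref{E:G}, $g_m$ is within $2^{-m}$ of the map $a\mapsto f(a+w^1_{s|(m-1)})$. The latter is a $(\rho,\omega)$-embedding of $A_m$, so (i) holds. Next, let $1\le m\le r$ and $a\in A_m$. The points $a+w^1_{s|m}$ and $a+w^1_{s|(m-1)}$ belong to $M(\cT,1)$. Their difference is $h_{m+1}z_{s_m}$, which has norm at most $2h_{m+1}$. By \eqref{E:G} and \eqref{E:h},
\[
\|g_{m+1}(a)-g_m(a)\|\le2^{-m-1}+\omega(2h_{m+1})+2^{-m}\le2^{1-m},
\]
and (ii) holds as well.

We have thus defined a map $\Phi:\cT\to\cT$ such that $|\Phi(s)|=|s|+1$, and such that $\Phi(s)\preceq\Phi(t)$ whenever $s\preceq t$. Since $\emptyset\preceq\Phi(\emptyset)$, it follows by induction that $\Phi^r(\emptyset)\preceq\Phi^{r+1}(\emptyset)$ for every $r$. As $|\Phi^r(\emptyset)|=r$, these nodes form an infinite branch of $\cT$. This contradiction proves the claim.

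Let $(g_m)_{m\in\N}$ be an infinite branch of $\cT$. By (ii) and the completeness of $X$, the limit $g(a_i)=\lim_mg_m(a_i)$ exists for every $i$. By (i), $g$ is a $(\rho,\omega)$-embedding of $\{a_i:i\in\N\}$.

Being uniformly continuous, $g$ extends continuously to $\frac14B_E$. For distinct $x,y\in\frac14B_E$ the extension satisfies
\[
\rho\big(\tfrac12\|x-y\|\big)\le\|g(x)-g(y)\|\le\omega\big(2\|x-y\|\big),
\]
so it is a uniform embedding. If $\rho(t)=t$ and $\omega(t)=Lt$, the extension is an $L$-embedding by continuity. In both cases $x\mapsto4g(x/4)$ is the required embedding of $B_E$.
\end{proof}

\section{Proof of Theorems A and B}\label{S:4}

We first prove Theorem \ref{thmB}, and then obtain Theorem \ref{thmA} by a suitable choice of $W$.

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $E\ne\{0\}$. Fix $L>K$ and carry out the construction of Section \ref{S:3} with $\rho(t)=t$ and $\omega(t)=Lt$.

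We show, by induction on well-founded trees $S$ on $\kappa$, that $M(S,n)$ admits an $L$-embedding into $X$ for every $n\in\N$. Assume that this is true for all the trees $S_j$, $j\in J(S)$; this assumption is void when $S=\{\emptyset\}$. Let $n\in\N$. By Lemma \ref{L:glue} we have $c_X(M(S,n))<\infty$. By Lemma \ref{L:pieces} the bounded set $M(S,n)$ is closed and discrete in $W$. The hypothesis of the theorem gives $c_X(M(S,n))\le K<L$, which completes the induction.

By Proposition \ref{P:detect}, $B_E$ admits an $L$-embedding into $X$. Since $L>K$ was arbitrary, $c_X(B_E)\le K$.

For the second estimate, pick $v\in W$ with $\dist(v,E)=1$ and let $F=E+\R v$. This is a separable closed subspace of $W$. The quotient $W/F$ is infinite dimensional and has the same density as $W/E$. By the first part of the proof, $c_X(B_F)\le K$. The set $v+E$ is isometric to $E$ and is contained in $\{x\in F:\|x\|\ge1\}$. Lemma \ref{L:inversion} now gives $c_X(E)\le81K^3$.
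\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first observe that $X$ is infinite dimensional. Every finite equilateral metric space bi-Lipschitz embeds into $X\ne\{0\}$, and so it admits a $(K+1)$-embedding. Hence $(K+1)B_X$ contains arbitrarily large finite $1$-separated sets, and is not compact.

Let $\kappa=\dens(X)$, $E=C[0,1]$ and $W=E\oplus\ell_2(\kappa)$. Theorem \ref{thmB} applies and yields $c_X(C[0,1])<\infty$. By elasticity, $c_X(C[0,1])\le K$. It follows from (a) in subsection \ref{SS:2.2} that $c_X(M)\le K$ for every separable metric space $M$, and in particular for $M=c_0$.

Conversely, assume that $X$ is separable and that $c_X(c_0)<\infty$. A metric space $M$ that bi-Lipschitz embeds into $X$ is separable. By (b), $c_X(M)\le2c_X(c_0)$. So $X$ is metric elastic.
\end{proof}

\begin{rem}\label{R:constant}
For a separable Banach space $X\neq\{0\}$ we obtain the identity
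\[
\sup\big\{c_X(M):\ M\text{ is a metric space with }c_X(M)<\infty\big\}=c_X\big(C[0,1]\big)
\]
in $[1,\infty]$. The inequality $\le$ follows from (a), and the inequality $\ge$ is Theorem \ref{thmA}.
\end{rem}

For the classical Banach spaces, Theorem \ref{thmB} takes the form of a dichotomy.

\begin{cor}\label{C:classical}
Let $X$ be a separable infinite dimensional Banach space, and let $W$ be one of the spaces $c_0$, $\ell_p$ or $L_p[0,1]$, with $1\le p<\infty$. Then exactly one of the following statements holds.
\begin{enumerate}
\item $W$ bi-Lipschitz embeds into $X$.
\item For every $K$ there is a countable bounded closed discrete subset $M$ of $W$ such that $K<c_X(M)<\infty$.
\end{enumerate}
If $X$ has the Radon--Nikod\'ym property, then $(1)$ holds if and only if $W$ embeds linearly into $X$.
\end{cor}

\begin{proof}
If (1) holds, then $c_X(M)\le c_X(W)$ for all $M\subset W$, and (2) fails. Assume that (2) fails. Discrete subsets of $W$ are countable, so the hypothesis of Theorem \ref{thmB} is satisfied for some $K$. The space $W$ has a closed subspace $E$ of infinite codimension which is isometric to $W$. Hence (1) holds. The last assertion is (c) in subsection \ref{SS:2.2}.
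\end{proof}

Since Section \ref{S:3} was written for arbitrary moduli, we also obtain a version of Theorem \ref{thmA} for uniform embeddings.

\begin{cor}\label{C:uniform}
Let $X\ne\{0\}$ be a Banach space. Assume that there is a pair of moduli $(\rho,\omega)$ such that every metric space of diameter at most $1$ which uniformly embeds into $X$ admits a $(\rho,\omega)$-embedding into $X$. Then every separable metric space uniformly embeds into $X$.
\end{cor}

\begin{proof}
Finite equilateral spaces of diameter $1$ admit $(\rho,\omega)$-embeddings into $X$. So $\omega(1)B_X$ contains arbitrarily large finite $\rho(1)$-separated sets, and $X$ is infinite dimensional.

We apply Section \ref{S:3} with $E=C[0,1]$ and $W=E\oplus\ell_2(\kappa)$. The spaces $M(S,n)$ have diameter less than $1$. By Lemma \ref{L:glue}, the hypothesis, and induction on well-founded trees, $M(S,n)$ admits a $(\rho,\omega)$-embedding into $X$ whenever $S$ is well-founded. By Proposition \ref{P:detect}, $B_E$ uniformly embeds into $X$.

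Finally, a separable metric space $(M,d)$ is uniformly homeomorphic to $(M,\min\{d,1\})$. By (a) and a translation, the latter embeds isometrically into $B_E$.
\end{proof}

\section{Elasticity on smaller classes of spaces}\label{S:5}

The spaces $M(S,n)$ are discrete, but in general they are not uniformly discrete: their nonzero distances need not be bounded away from $0$. This cannot be avoided. In particular, Theorem \ref{thmA} cannot be reached by testing elasticity on graphs.

\begin{prop}\label{P:graphs}
There are a separable Banach space $X$ and a constant $K$ such that $c_X(M)\le K$ for every countable uniformly discrete metric space $M$, although $X$ is not metric elastic.
\end{prop}

\begin{proof}
By Sari's theorem \cite{Sa}, there are a separable dual space $X$, a map $f:c_0\to X$ and positive constants $\theta,c_1,c_2$ such that
\[
c_1\|x-y\|\le\|f(x)-f(y)\|\le c_2\|x-y\|\qquad\text{whenever }\|x-y\|\ge\theta .
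\]
Let $M$ be countable and uniformly discrete. By (b), it admits a $3$-embedding into $c_0$. After a dilation, the image is $\theta$-separated. Composing with $f$, we get $c_X(M)\le3c_2/c_1$.

On the other hand, $X$ has the Radon--Nikod\'ym property, so it contains no linear copy of $c_0$. By (c), $c_0$ does not bi-Lipschitz embed into $X$. By Theorem \ref{thmA}, $X$ is not metric elastic.
\end{proof}

One may also test elasticity on Banach spaces only. We show that this is enough when $X$ contains its own $\ell_1$-sum $\ell_1(X)$. This is the case for the Lipschitz-free space over any Banach space, by \cite[Theorem 3.1]{Kau}.

Recall that the Lipschitz-free space $\cF(M)$ over a metric space $M$ with base point $o$ is the closed linear span of the evaluations $\delta_p$, $p\in M$, in the dual of the space $\Lip_0(M)$ of real Lipschitz functions vanishing at $o$. We have $\cF(M)^*=\Lip_0(M)$, and $p\mapsto\delta_p$ is an isometric embedding. Up to linear isometry, $\cF(M)$ does not depend on the base point (see \cite{GK}).

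\begin{thm}\label{T:Banach}
Let $X\neq\{0\}$ be a separable Banach space such that $\ell_1(X)$ bi-Lipschitz embeds into $X$. Assume that there is $K$ such that every Banach space $Y$ with $c_X(Y)<\infty$ satisfies $c_X(Y)\le K$. Then $X$ is metric $K$-elastic, and $c_X(M)\le K$ for every separable metric space $M$.
\end{thm}

\begin{proof}
The space $X$ is infinite dimensional, since $\ell_1$ bi-Lipschitz embeds into it. Fix $L>K$. We apply Section \ref{S:3} with $E=C[0,1]\oplus_\infty\R$, $W=E\oplus\ell_2$, $\rho(t)=t$ and $\omega(t)=Lt$. We claim that $\cF(M(S,n))$ admits an $L$-embedding into $X$ for every well-founded tree $S$ and every $n\in\N$.

We argue by induction on $S$. Let $M=M(S,n)$. Let $(P_i)_{i\in I}$ and $\eta$ be the partition of $M$ and the constant given by Lemma \ref{L:pieces}; the set $I$ is countable. Choose a base point $o_i$ in each $P_i$. Fix $i_0\in I$, take $o_{i_0}$ as the base point of $M$, and put
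\[
Y=\Big(\sum_{i\in I}\cF(P_i)\Big)_{\ell_1}\oplus_1\ell_1\big(I\setminus\{i_0\}\big).
\]
Let $U:Y\to\cF(M)$ be the operator which sends $\delta_p\in\cF(P_i)$ to $\delta_p-\delta_{o_i}$, and the $i$-th unit vector of the last summand to $\delta_{o_i}$. Since $M$ has diameter less than $1$, we have $\|U\|\le1$. Its adjoint is
\[
U^*\varphi=\Big(\big(\varphi|_{P_i}-\varphi(o_i)\big)_{i\in I},\ \big(\varphi(o_i)\big)_{i\ne i_0}\Big),
\]
which is injective. It is also surjective. Indeed, let $((\varphi_i),(\lambda_i))\in B_{Y^*}$, put $\lambda_{i_0}=0$, and define $\varphi=\varphi_i+\lambda_i$ on $P_i$. Then $|\varphi|\le2$, so $\varphi$ is Lipschitz with constant at most $\max\{1,4/\eta\}$, and $U^*\varphi$ is the given element. Thus $U^*$ is an isomorphism, and so is $U$.

Each $\cF(P_i)$ admits an $L$-embedding into $X$ which sends $0$ to $0$. This is trivial if $P_i$ is a singleton, and follows from the induction hypothesis otherwise. The same is true of $\R$. Applying these maps coordinatewise gives an $L$-embedding of $Y$ into $\ell_1(X)$. Hence $c_X(\cF(M))<\infty$, and therefore $c_X(\cF(M))\le K<L$. This proves the claim.

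Since $M(S,1)$ embeds isometrically into $\cF(M(S,1))$, Proposition \ref{P:detect} shows that $c_X(B_E)<\infty$. The subset $C[0,1]\times\{1\}$ of $E$ is isometric to $C[0,1]$ and consists of vectors of norm at least $1$. By Lemma \ref{L:inversion}, $c_X(C[0,1])<\infty$, and so $c_X(C[0,1])\le K$. We conclude with (a) and the separability of $X$.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{T:Banach} holds for all separable infinite dimensional Banach spaces, without the assumption on $\ell_1(X)$.
\end{rem}

\end{document}
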